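\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Vertex-Pancyclicity of Multipartite Tournaments\\ under a Chv\'atal--Erd\H{o}s Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a multipartite tournament is vertex-pancyclic whenever its connectivity exceeds the cardinality of its largest partite set.
This is a multipartite analog of Moon's theorem, and the bound on the connectivity is best possible.
We deduce that every regular $c$-partite tournament with $c\ge4$ is vertex-pancyclic.
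This settles a conjecture of Volkmann, which Yeo had proved for $c\ge5$, and for $c=4$ when there are at least $13918$ vertices.
We also show that a multipartite tournament with partite sets of cardinality at most $\alpha$ and local irregularity $i$ is vertex-pancyclic if it has more than $4\alpha+2i$ vertices.
The coefficient $4$ cannot be lowered.
\end{abstract}

\section{Introduction}

Orienting every edge of a complete $c$-partite graph produces a \emph{$c$-partite} (or \emph{multipartite}) \emph{tournament}.
For such a digraph $D$, let $\alpha(D)$ be the largest cardinality of a partite set, which is also the independence number of $D$.
The \emph{connectivity} $\kappa(D)$ is the least number of vertices whose deletion leaves a digraph that is not strong or has only one vertex.
We call $D$ \emph{regular} if all its indegrees and outdegrees are equal. In that case all partite sets have the same cardinality.

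A digraph on $n$ vertices is \emph{pancyclic} if it has a cycle of each length from $3$ to $n$.
It is \emph{vertex-pancyclic} if each vertex lies on cycles of all these lengths.

Moon \cite{Moon} proved that strong tournaments are vertex-pancyclic, and Alspach \cite{Alspach} proved that in a regular tournament each arc lies on cycles of all lengths.
Xia \cite{Xia} recently extended Alspach's theorem, for lengths at least $4$, to regular $c$-partite tournaments with $c\ge93$.
When $c=4$, even the question for vertices has remained open.
In the 1990s, Volkmann conjectured that regular $c$-partite tournaments with $c\ge4$ are pancyclic (see \cite{Yeo1999}).
The conjecture is now usually stated in the following stronger form.

\begin{conjecture}[see \cite{Volkmann2002,Volkmann2007}]\label{conj}
Every regular $c$-partite tournament with $c\ge4$ is vertex-pancyclic.
\end{conjecture}

Yeo proved Conjecture~\ref{conj} for $c\ge5$ in \cite{Yeo1999Vertex}, and for $c=4$ and at least $13918$ vertices in \cite{Yeo2007}.
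Chang, Wang, Wei, and Yan \cite{CWWY} recently obtained further results on cycles in large regular multipartite tournaments.

Our main result requires neither regularity nor a large order.
Yeo \cite{Yeo1997} showed that the Chv\'atal--Erd\H{o}s condition $\kappa(D)\ge\alpha(D)$ makes a multipartite tournament Hamiltonian.
We show that one more unit of connectivity gives cycles of all lengths through every vertex.

\begin{theorem}\label{thm:main}
Every multipartite tournament $D$ with $\kappa(D)>\alpha(D)$ is vertex-pancyclic.
\end{theorem}

Proposition~\ref{prop:sharp} shows that $\kappa(D)=\alpha(D)$ is not sufficient.
For undirected graphs, Jackson and Ordaz \cite{JO} conjectured that $\kappa>\alpha$ implies pancyclicity, and Letzter \cite{Letzter} proved this for large graphs (see also \cite{LYZ}).
Theorem~\ref{thm:main} is the counterpart of that statement for multipartite tournaments of every order.

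Apart from one explicit family, regular $c$-partite tournaments with $c\ge4$ satisfy $\kappa>\alpha$. This leads to a proof of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:regular}
Let $c\ge4$, and let $T$ be a regular $c$-partite tournament. Then $T$ is vertex-pancyclic.
\end{theorem}

The \emph{local irregularity} of $D$ is $i_l(D)=\max_v|d^+(v)-d^-(v)|$.
It is known that $c$-partite tournaments with $c\ge5$ are vertex-pancyclic if their irregularity is bounded and their order is sufficiently large \cite{TVY,Yeo2007}.
Theorem~\ref{thm:main} gives an explicit bound, in which the coefficient $4$ is best possible.

\begin{corollary}\label{cor:irregular}
Every multipartite tournament $D$ with more than $4\alpha(D)+2i_l(D)$ vertices is vertex-pancyclic.
\end{corollary}

Call a set $Y\subseteq V(D)$ \emph{good} if $D[Y]$ is strong and has a cycle factor.
Theorem~\ref{thm:main} follows by induction from the next two results.
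The induction proceeds in steps of two, so that bipartite subdigraphs cause no parity obstruction.

\begin{theorem}\label{thm:extend}
Let $D$ be a multipartite tournament with $\kappa(D)>\alpha(D)$.
If a vertex $x$ lies on a cycle of length $m\le|V(D)|-2$, then $x$ belongs to a good set of cardinality $m+2$.
\end{theorem}

A good set need not induce a Hamiltonian subdigraph.
However, we can exchange some of its vertices to obtain a cycle of the same order.

\begin{theorem}\label{thm:merge}
Let $D$ be a multipartite tournament with $\kappa(D)>\alpha(D)$.
If a vertex $x$ belongs to a good set of cardinality $\ell$, then $x$ lies on a cycle of length $\ell$.
\end{theorem}

The proof of Theorem~\ref{thm:merge} starts from Yeo's description of minimal cycle factors \cite{Yeo1997}.
Both proofs insert vertices and paths into cycles, a technique developed for these digraphs by Bang-Jensen, Gutin, and Huang \cite{BGH}.
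We leave open the description of all exceptions with $\kappa(D)=\alpha(D)$, and we do not address the conjectures on arcs discussed in \cite{Xia}.

Gutin \cite{Gutin} characterized vertex-pancyclicity when all arcs between any two partite sets have the same direction.
Further background can be found in \cite{Volkmann2002,Volkmann2007}.

\medskip

We prove Theorem~\ref{thm:extend} in Section~\ref{sec:extend} and Theorem~\ref{thm:merge} in Section~\ref{sec:merge}.
Section~\ref{sec:main} derives the remaining results and gives the constructions showing sharpness.

\medskip
\noindent
\textbf{Notation.}
Paths and cycles are directed, and a \emph{cycle factor} is a spanning union of vertex-disjoint cycles.
We write $u\to v$, and say that $u$ \emph{dominates} $v$, if $uv$ is an arc.
We write $u\sim v$ if $u$ and $v$ are in the same partite set, and $V_v$ for the partite set containing $v$.
On a given cycle $C$, the vertices before and after $v$ are $v^-$ and $v^+$, and $C[u,v]$ is the subpath from $u$ to $v$.
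We put $S^+=\{v^+:v\in S\}$, and $E(A,B)$ denotes the set of arcs from $A$ to $B$.
We often use that $v\not\sim v^+$.
If $\kappa(D)>\alpha=\alpha(D)$, then
\begin{equation}\label{eq:ce}
D-R\text{ is strong whenever }|R|\le\alpha,\quad\text{and}\quad d^+(v),d^-(v)\ge\alpha+1\text{ for all }v.
\end{equation}

\section{Proof of Theorem \ref{thm:extend}}\label{sec:extend}

Let $\alpha=\alpha(D)$, and let $C$ be a cycle of length $m$ through $x$.
Let $X=V(C)$ and $W=V(D)\setminus X$, so $|W|\ge2$.
Suppose that no good set of cardinality $m+2$ contains $x$.

Put $w^+=w$ for $w\in W$.
Define a digraph $H$ on $V(D)$ in which, for $u\ne v$, the pair $uv$ is an arc if and only if $u\to v^+$ in $D$.
Cycles of $H$ may have length two.

Consider a collection of disjoint cycles of $H$, and let $W'$ be the set of vertices of $W$ that they cover.
Let $\sigma$ be the permutation of $X\cup W'$ that follows these cycles and fixes the other vertices.
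Then $u\mapsto\sigma(u)^+$ is a permutation of $X\cup W'$ with $u\to\sigma(u)^+$ for all $u$, so it defines a cycle factor of $D[X\cup W']$.
Conversely, every cycle factor of $D[X\cup W']$ arises in this way.
If $|W'|=2$, then each cycle of this factor meets $X$, and so $X\cup W'$ is good. Hence,
\begin{equation}\label{eq:two}
\text{no collection of disjoint cycles of $H$ covers exactly two vertices of $W$.}
\end{equation}
In particular,
\begin{equation}\label{eq:local}
\text{$D$ has no path $vww'v^+$ with $v\in X$ and $w,w'\in W$.}
\end{equation}

For $w\in W$, a \emph{$w$-cycle} is a cycle of $H[X\cup\{w\}]$ through $w$.
Let $L$ be the set of $w\in W$ for which a $w$-cycle exists, that is, for which $D[X\cup\{w\}]$ has a cycle factor.
A vertex $w\in W$ is \emph{insertable at $v\in X$} if $v\to w\to v^+$, and it is \emph{insertable} if this holds for some $v$.
In that case $wvw$ is a $w$-cycle, so $w\in L$.

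\begin{claim}\label{cl:L}
If $w,w'\in L$ are distinct, then $w\sim w'$, and some vertex $q\in X$ lies on every $w$-cycle and every $w'$-cycle.
\end{claim}

\begin{proof}
In $H[X\cup\{w,w'\}]$, split each of $w,w'$ into a source carrying its outgoing arcs and a sink carrying its incoming arcs.
By \eqref{eq:two}, there are no two disjoint paths from the two sources to the two sinks.
By Menger's theorem, a single vertex $q$ meets all such paths.
Since $q$ meets the paths given by a $w$-cycle and by a $w'$-cycle, we have $q\in X$.
An arc between $w$ and $w'$ would give a path avoiding $q$, so $w\sim w'$.
\end{proof}

Thus $L$ lies in one partite set. Moreover, if $|L|\ge2$, then there is at most one vertex of $X$ at which any vertex is insertable.

\begin{claim}\label{cl:both}
Every vertex of $W$ has an in-neighbor and an out-neighbor in $X$.
\end{claim}

\begin{proof}
Let $W_0$ be the set of vertices of $W$ with no in-neighbor in $X$, and suppose that $W_0\ne\varnothing$. Note that $W_0\cap L=\varnothing$.
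Let $w'w$ be an arc with $w'\notin W_0$ and $w\in W_0$.
Then $w'\in W$, and $w'$ has an in-neighbor $v\in X$.
By \eqref{eq:local}, $w\not\to v^+$, and hence $v^+\sim w$.
If $v^+\to w'$, then the same argument gives $v^{++}\sim w$, which is impossible.
So $w'\to v^+$, and $w'\in L$.
Therefore no arc of $D-L$ enters $W_0$, contrary to \eqref{eq:ce}.
The argument for out-neighbors is symmetric.
\end{proof}

\begin{claim}\label{cl:twin}
If $w\in W$ is not insertable, then there is a vertex $\hat w\in X$ with $\hat w\sim w$ that has the same in-neighbors and out-neighbors in $W$ as $w$.
\end{claim}

\begin{proof}
Take a shortest subpath of $C$ from an in-neighbor of $w$ to an out-neighbor of $w$.
Its internal vertices lie in $V_w$, so there is at most one.
Since $w$ is not insertable, there is exactly one, say $\hat w$. Then $\hat w^-\to w\to\hat w^+$.
For $w'\in W$, each of $w\to w'\to\hat w$ and $\hat w\to w'\to w$ would contradict \eqref{eq:local}.
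\end{proof}

Let $W^*=W\setminus L$ if $|L|=1$, and let $W^*=W$ otherwise.

\begin{claim}\label{cl:cycle}
$D[W^*]$ contains a cycle.
\end{claim}

\begin{proof}
Suppose not, and choose $z\in W^*$ with no out-neighbor in $W^*$.
If $z\notin L$, let $K=\varnothing$.
If $z\in L$, then $|L|\ge2$, and we let $K=\{q\}$, where $q\in X$ lies on every $z$-cycle.
In both cases $|K|+|W\setminus W^*|\le1$.

Let $S$ be the set of vertices of $X$ that are reachable from $z$ in $H[(X\setminus K)\cup\{z\}]$.
No vertex of $S$ dominates $z$, since no $z$-cycle avoids $K$.
Every $w\in W^*\setminus V_z$ dominates $z$, so by \eqref{eq:two} no vertex of $S$ dominates such a vertex $w$.
By the definition of $S$, all out-neighbors of $S\cup\{z\}$ in $X$ belong to $(S\cup K)^+$.
In particular, a vertex of $S\setminus(S\cup K)^+$ is not dominated by $z$ and does not dominate $z$, so it lies in $V_z$. Hence,
\[
|(S\cup K)^+\setminus S|=|K|+|S\setminus(S\cup K)^+|\le|K|+|V_z\cap X|.
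\]
Let $R$ be the set of vertices outside $S\cup\{z\}$ with an in-neighbor in $S\cup\{z\}$. Then
\[
|R|\le|K|+|V_z\cap X|+\bigl(|V_z\cap W|-1\bigr)+|W\setminus W^*|\le\alpha.
\]
By \eqref{eq:ce}, $z$ has an in-neighbor outside $R$.
This vertex is not in $S$, so it is not reachable from $z$ in $D-R$. This contradicts \eqref{eq:ce}.
\end{proof}

Let $Q=w_1\cdots w_kw_1$ be a shortest cycle of $D[W^*]$, with subscripts modulo $k$.
If possible, choose $Q$ to contain an insertable vertex.
Since $Q$ has no chord, either $k=3$, or $k=4$ with $w_1\sim w_3$ and $w_2\sim w_4$.

Call $Q$ \emph{special} if it contains an insertable vertex.
In that case $|L|\ge2$ and $W^*=W$, and we write $C=v_1\cdots v_mv_1$, where $v_m$ is the only vertex at which any vertex is insertable.
All arcs of $C$ are called \emph{plain}, except for $v_mv_1$ when $Q$ is special.
By \eqref{eq:local}, for every $v\in X$,
\begin{equation}\label{eq:rule}
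\text{if $v\to w_i$, then $w_{i+1}\not\to v^+$; if also $vv^+$ is plain, then $w_i\not\to v^+$.}
\end{equation}

A \emph{pair} is a set of two vertices of $Q$, which are required to be nonadjacent when $k=4$.
A vertex of $X$ is \emph{out-heavy} if it dominates both vertices of a pair, \emph{in-heavy} if it is dominated by both vertices of a pair, and \emph{balanced} if neither holds.
Every vertex of $X$ is adjacent to both vertices of some pair.
So a vertex with no in-neighbor on $Q$ is out-heavy, and a vertex with no out-neighbor on $Q$ is in-heavy.
For a plain arc $vv^+$, \eqref{eq:rule} gives the following.
\begin{enumerate}[(i)]
\item If $v$ is out-heavy, then $v^+$ has no in-neighbor on $Q$, and so $v^+$ is out-heavy.
\item If $v^+$ is in-heavy, then $v$ has no out-neighbor on $Q$, and so $v$ is in-heavy.
\end{enumerate}

\begin{claim}\label{cl:heavy}
If $Q$ is not special, then all vertices of $X$ are balanced.
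If $Q$ is special, then $X$ has no in-heavy vertex or no out-heavy vertex.
\end{claim}

\begin{proof}
The first statement follows from (i), (ii), and Claim~\ref{cl:both}.
Suppose that $Q$ is special and both kinds of vertices occur.
By (i) and (ii), $v_m$ is out-heavy and $v_1$ is in-heavy.
If $k=3$, then \eqref{eq:rule} leaves $v_1$ at most one in-neighbor on $Q$, a contradiction.

Let $k=4$, and assume that $v_m$ dominates $w_1$ and $w_3$.
By \eqref{eq:rule}, neither $w_2$ nor $w_4$ dominates $v_1$, so $w_1$ and $w_3$ do.
By \eqref{eq:rule} again, $v_m$ dominates neither $w_2$ nor $w_4$.
If $v_1\not\sim w_2$, then $v_1$ is out-heavy, and by (i), $w_2$ has no out-neighbor in $X$.
Otherwise $v_m\not\sim w_2$, so $v_m$ is in-heavy, and by (ii), $w_2$ has no in-neighbor in $X$.
Both conclusions contradict Claim~\ref{cl:both}.
\end{proof}

Our assumptions and the sets $L$ and $W^*$ are unchanged if all arcs of $D$ are reversed.
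So we may assume that no vertex of $X$ is in-heavy.
When $Q$ is special, let $g$ be the largest index such that $v_g$ has an in-neighbor on $Q$.
By (i), the vertices $v_1,\ldots,v_{g-1}$ are balanced.

\begin{claim}\label{cl:parts}
Every insertable vertex of $W^*$ lies in a partite set that meets $Q$.
\end{claim}

\begin{proof}
If $Q$ is special, this follows from Claim~\ref{cl:L}.
Otherwise, suppose that $z\in W^*$ is insertable at $v$ and is adjacent to all vertices of $Q$.
Since $v$ and $v^+$ are balanced, $v\to w_i$ and $w_j\to v^+$ for some $i$ and $j$.
By \eqref{eq:local}, $z\to w_i$ and $w_j\to z$.
Hence $z\to w_h\to w_{h+1}\to z$ for some $h$, contrary to the choice of $Q$.
\end{proof}

\medskip
\noindent
{\bf Case One: $k=3$.}
Suppose first that all vertices of $X$ are balanced. Then they lie in the three partite sets that meet $Q$.
By Claims~\ref{cl:twin} and~\ref{cl:parts}, so do all vertices of $W^*$.
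Thus $w_1$ has at most $2\alpha+1$ neighbors, contrary to \eqref{eq:ce}.

Therefore $Q$ is special, and $v_m$ is out-heavy by (i).
Label $Q$ so that $v_m\to w_1\to v_1$.
By \eqref{eq:rule}, $v_m\not\to w_3$, and so $v_m\to w_2$.

Suppose that $w_i\to v_h$ and $v_h\not\sim w_{i+1}$ for some $h<g$. We show that $v_h=x$.
Since $v_h$ is not in-heavy, $v_h\to w_{i+1}$.
The vertex $v_h^+$ has an in-neighbor on $Q$, which must be $w_i$ by \eqref{eq:rule}.
If $h=1$, then $i=1$ and $v_h^-=v_m\to w_{i+1}$.
If $h>1$, then $v_h^-$ has an out-neighbor on $Q$, which must be $w_{i+1}$ by \eqref{eq:rule}.
So replacing $v_h$ on $C$ with the path $w_{i+1}w_{i+2}w_i$ gives a cycle of length $m+2$.
This cycle cannot contain $x$, so $v_h=x$.

Each of $x$ and $v_g$ has at most one in-neighbor on $Q$. Choose $w_i$ that dominates neither of them.
Then every out-neighbor of $w_i$ in $X$ lies in $V_{w_{i+1}}$.
By Claim~\ref{cl:twin}, the same holds for every out-neighbor in $W$ that is not insertable.
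Finally, let $z$ be an insertable out-neighbor of $w_i$. Then $z\sim w_1$ and $z\to v_1$.
Clearly $i\ne1$, and $i\ne2$ because $v_mw_2zv_1$ would contradict \eqref{eq:local}.
So $i=3$ and $z\in V_{w_{i+1}}$.
Hence $d^+(w_i)\le\alpha$, contrary to \eqref{eq:ce}.

\medskip
\noindent
{\bf Case Two: $k=4$.}
Here $\alpha\ge2$, and $D[W^*]$ has no triangle.
Let $V_1=V_{w_1}$ and $V_2=V_{w_2}$, where $Q$ is labeled so that $L\cap V_2=\varnothing$.
Let $U$ be the set of vertices of $X\setminus(V_1\cup V_2)$ that have an in-neighbor on $Q$.

Since no vertex of $X$ is in-heavy, Claim~\ref{cl:twin} shows that no vertex of $V_2\cup U$ is dominated by both $w_1$ and $w_3$.
A vertex $w\in W^*\setminus(V_1\cup V_2)$ is not insertable by Claim~\ref{cl:parts}, so it has an out-neighbor on $Q$ by Claim~\ref{cl:twin}.
As $w$ lies on no triangle of $D[W^*]$, it has no in-neighbor on $Q$. Therefore,
\begin{equation}\label{eq:count}
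2\alpha+2\le d^+(w_1)+d^+(w_3)\le\alpha+|U|+2|W\setminus W^*|.
\end{equation}

\begin{claim}\label{cl:U}
There is no $u\in U$ such that $u^{--},u^-,u,u^+,u^{++}$ are balanced and the four arcs joining them along $C$ are plain.
\end{claim}

\begin{proof}
Suppose that $u$ is such a vertex.
It dominates exactly one vertex of each pair.
After a cyclic relabeling of $Q$, we may assume that $u$ dominates $w_1,w_2$ and is dominated by $w_3,w_4$.
By \eqref{eq:rule}, $w_4$ is the only in-neighbor of $u^+$ on $Q$, and $w_1$ is the only out-neighbor of $u^-$ on $Q$.
Since these vertices are balanced, we have
\[
u^+\sim w_1,\qquad w_4\to u^+\to w_2,\qquad u^-\sim w_2,\qquad w_3\to u^-\to w_1.
\]
Thus $u^{++}$ is adjacent to $w_1$ and $w_3$, and exactly one of them dominates it. By \eqref{eq:rule}, $w_1\to u^{++}$.
Similarly, $u^{--}\to w_4$. In particular, $u^{--}\ne u^+$.

The vertices $u^-$ and $u^+$ are adjacent.
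If $u^-\to u^+$, then $u^-uw_2w_3u^-$ is a cycle of $H$.
If $u^+\to u^-$, then $u^+u^{--}w_4w_1u^+$ is a cycle of $H$.
Both contradict \eqref{eq:two}.
\end{proof}

If $Q$ is not special, then $U=\varnothing$ by Claims~\ref{cl:heavy} and~\ref{cl:U}, which contradicts \eqref{eq:count}.
So $Q$ is special and $W^*=W$, and \eqref{eq:count} gives $|U|\ge\alpha+2\ge4$.
In particular $g\ge4$, and $U\subseteq\{v_1,v_2,v_{g-2},v_{g-1},v_g\}$ by Claim~\ref{cl:U}.
A balanced vertex of $U$ has two in-neighbors and two out-neighbors on $Q$.
By \eqref{eq:rule}, no plain arc joins two such vertices.
Hence $|U|\le3$, a contradiction. This proves Theorem~\ref{thm:extend}.\qed

\section{Proof of Theorem \ref{thm:merge}}\label{sec:merge}

We use the following result of Yeo, which is also quoted as Theorem 2.2 in \cite{Xia}.

\begin{theorem}[\cite{Yeo1997}]\label{thm:yeo}
If a multipartite tournament has a cycle factor, then it has a cycle factor $C_1\cup\cdots\cup C_t$ with $t$ as small as possible and with the following property.
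For all $i<j$, there is a partite set $P_{ij}$ such that every arc $ba$ from $C_j$ to $C_i$ satisfies $b^+,a^-\in P_{ij}$, $a\to b^+$, and $a^-\to b$.
\end{theorem}

Every vertex has a neighbor on every cycle that avoids it. So, for such a factor and $i<j$,
\begin{equation}\label{eq:forward}
\text{each vertex of $C_i$ has an out-neighbor on $C_j$, and each vertex of $C_j$ has an in-neighbor on $C_i$.}
\end{equation}

Let $\alpha=\alpha(D)$.
Among all good sets $Y$ of cardinality $\ell$ containing $x$, choose one that has a cycle factor $C_1\cup\cdots\cup C_t$ with $t$ minimum.
Take this factor as in Theorem~\ref{thm:yeo}, and suppose that $t\ge2$.
Reversing all arcs and the order of the cycles preserves the conclusion of Theorem~\ref{thm:yeo}.
So we may assume that $x\notin V(C_1)$.
Let $A=V(C_1)$ and $B=Y\setminus A$. Successors and predecessors now refer to this factor.

The next observation also appears in Yeo's work. We include its proof.

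\begin{claim}\label{cl:P}
There is a partite set $P$ of $D$ such that $b^+,a^-\in P$ for every arc $ba$ from $B$ to $A$.
\end{claim}

\begin{proof}
Suppose that $ba$ and $b'a'$ are arcs to $C_1$ from $C_i$ and $C_k$, respectively, and that $P_{1i}\ne P_{1k}$.
Then $i\ne k$, $a\ne a'$, and $a^-$ is adjacent to $b'^+$.
An arc from $b'^+$ to $a^-$ would put both $b'^+$ and its successor in $P_{1k}$.
So $a^-\to b'^+$, and similarly $a'^-\to b^+$.
Now the two cycles $C_i[b^+,b]\,C_1[a,a'^-]\,b^+$ and $C_k[b'^+,b']\,C_1[a',a^-]\,b'^+$ can replace $C_1,C_i,C_k$, a contradiction.
\end{proof}

Neither end of an arc from $B$ to $A$ lies in $P$. Hence,
\begin{equation}\label{eq:P}
\text{if $a\in A$, $b\in B$, and exactly one of them lies in $P$, then $a\to b$.}
\end{equation}
Since $D[Y]$ is strong, there is an arc from $B$ to $A$.
Let $j$ be the largest index such that there is an arc $ya_1$ from $C_j$ to $C_1$, and write $C_1=a_1a_2\cdots a_pa_1$.
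Then $y^+,a_p\in P$ and $y,a_1,a_{p-1}\notin P$.
Call a vertex of $B$ \emph{late} if it lies on one of $C_j,\ldots,C_t$.

\begin{claim}\label{cl:strong}
Let $Y'\supseteq B$ have cardinality $\ell$, and suppose that $D[Y']$ has a cycle factor with fewer than $t$ cycles, each meeting $B$.
Then $C_2$ is not reachable from $C_j$ in $D[Y']$. In particular, $a_1\notin Y'$.
\end{claim}

\begin{proof}
Suppose that $C_2$ is reachable from $C_j$ in $D[Y']$.
By \eqref{eq:forward}, $C_2$ reaches every vertex of $B$ within $D[B]$.
Every vertex of $B$ reaches $A$ in $D[Y]$, and the last vertex before $A$ on such a path lies on some $C_i$ with $i\le j$.
So every vertex of $B$ reaches $C_j$ within $D[B]$.
Thus $B$ lies in one strong component of $D[Y']$, and so does each cycle of the new factor.
Then $Y'$ is good and contains $x$, contrary to the choice of $t$.
The last statement holds because $y\to a_1$ and $a_1$ has an out-neighbor on $C_2$.
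\end{proof}

A path in $D-B$ from $u$ to $v$ \emph{fits} at $b\in B$ if $b\to u$ and $v\to b^+$.
Such a path can be inserted between $b$ and $b^+$.

\begin{claim}\label{cl:fit}
The following statements hold for paths in $D-B$.
\begin{enumerate}[(a)]
\item Suppose that a path with $p$ vertices fits at $b$. Then it avoids $a_1$.
If $b$ is late, then it avoids $A$, and each of its vertices has an in-neighbor in $B$.
\item If $1\le h<p$ and $a_h\notin P$, then no path with $p-h$ vertices that avoids $a_1,\ldots,a_h$ fits at a vertex of $B\setminus\{y\}$.
\item If $w\notin Y$, $b\in B\setminus\{y\}$, and $b\to w$, then $b^+\to w$ or $b^+\sim w$.
\item Let $w$ and $b$ be as in (c), and let $\Pi$ be a path from $w$ to a vertex $v\not\sim w$.
If $v$ has no in-neighbor on the cycle containing $b$, then $\Pi$ fits at $b$ or at $b^+$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), discard $C_1$, insert the path, and apply Claim~\ref{cl:strong}.
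Here we use that $C_j$ reaches every late vertex, and that a vertex outside $B$ has an out-neighbor on $C_2$ if it lies in $A$ or has no in-neighbor in $B$.

For (b), note that $a_1\cdots a_h$ fits at $y$ by \eqref{eq:P}.
Discarding $C_1$ and inserting both paths would contradict Claim~\ref{cl:strong}.
Statement (c) is (b) with $h=p-1$.

For (d), if $b^+\not\sim v$, then $\Pi$ fits at $b$.
Otherwise $b^+\not\sim w$, so $b^+\to w$ by (c). Since $b^{++}\not\sim v$, the path $\Pi$ fits at $b^+$.
\end{proof}

\medskip
\noindent
{\bf Case One: $p=3$.}
By \eqref{eq:ce}, $a_3$ has an in-neighbor $z\not\sim a_2$. Clearly $z\notin A\cup P$, and $z\notin B$ by Claim~\ref{cl:P}.
Let $bw_1\cdots w_s$ be a shortest path from $B$ to $w_s=z$ in $D-(P\setminus B)$. It exists by \eqref{eq:ce}.
No $w_i$ lies in $B\cup P$.
For $i\ge2$, the vertex $w_i$ has no in-neighbor in $B$, and so $w_i\to y^+$.

Suppose that $s=1$.
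If $b^+\in P$, then $za_3a_1$ fits at $b$, contrary to Claim~\ref{cl:fit}(a).
If $b^+\notin P$, then $b\ne y$ and $za_3$ fits at $b$, contrary to Claim~\ref{cl:fit}(b).

Hence $s\ge2$. Since $a_1a_2z$ cannot be a path that fits at $y$, we have $z\to a_2$.
If $y\to w_1$, then $w_1za_2$ fits at $y$ when $s=2$, and $w_1w_2w_3$ fits at $y$ when $s\ge3$.
Both contradict Claim~\ref{cl:fit}(a).
So $y\not\to w_1$, and thus $b\ne y$ and $w_1\ne a_1$.
By Claim~\ref{cl:P}, $w_1\notin Y$. Also $w_2\ne a_1$, as $w_2$ has no in-neighbor in $B$.
By Claim~\ref{cl:fit}(d), $w_1w_2$ fits at a vertex of $B$.
This vertex dominates $w_1$, so it is not $y$.
This contradicts Claim~\ref{cl:fit}(b) with $h=1$.

\medskip
\noindent
{\bf Case Two: $p\ge4$.}
We first show that $|P\cap B|\ge2$ if $j>2$.
By \eqref{eq:forward}, $y^+$ has an in-neighbor $v$ on $C_2$.
If $v^+\notin P$, then the cycle $C_j[y^+,y]\,a_1\cdots a_p\,C_2[v^+,v]\,y^+$ could replace $C_1,C_2,C_j$.
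So both $v^+$ and $y^+$ lie in $P\cap B$.

Let $R$ consist of the vertices of
\[
\{a\in A:a^-\in P\}\cup(P\setminus Y)\cup\{y\},
\]
together with $a_2$ if $j>2$.
The first two sets contain $|P|-|P\cap B|$ vertices in total, so $|R|\le\alpha$.
Note that $a_1\in R$ and $a_p\notin R$.
Let $bw_1\cdots w_sw_{s+1}$ be a shortest path in $D-R$ from $B\setminus\{y\}$ to $A\setminus R$.
By Claim~\ref{cl:P}, $s\ge1$. The vertices $w_1,\ldots,w_s$ lie outside $Y\cup P$.
For $2\le i\le s$, the vertex $w_i$ has no in-neighbor in $B\setminus\{y\}$, and so $w_i\to y^+$.
If $b^+\in P$, then $b^+\ne y$ and $b^+\to w_1$ by Claim~\ref{cl:fit}(c), and we replace $b$ with $b^+$.
Thus we may assume that $b^+\notin P$.

\begin{claim}\label{cl:jump}
If $1\le i\le s$ and $w_i\to a_k$ with $i<k\le p$, then $k=i+1$ and $b$ is not late.
\end{claim}

\begin{proof}
Let $h=k-i-1$. The path $\Pi=w_1\cdots w_ia_k\cdots a_p$ has $p-h$ vertices and fits at $b$ by \eqref{eq:P}.
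If $h\ge1$, then $a_h\in P$ by Claim~\ref{cl:fit}(b).
But then $\Pi a_1\cdots a_h$ has $p$ vertices and fits at $b$, contrary to Claim~\ref{cl:fit}(a).
So $h=0$, and $b$ is not late by Claim~\ref{cl:fit}(a).
\end{proof}

Suppose that $b$ lies on $C_i$ with $i<j$. Then $j>2$ and $a_1,a_2\in R$.
By Claim~\ref{cl:jump}, $w_2\notin A$, so $s\ge2$.
By Claim~\ref{cl:fit}(d), $w_1w_2$ fits at a vertex of $C_i$.
Hence $a_{p-2}\in P$ by Claim~\ref{cl:fit}(b).
Now the cycle
\[
C_j[y^+,y]\,a_1\cdots a_{p-2}\,C_i[b^+,b]\,w_1w_2\,y^+
\]
can replace $C_1,C_i,C_j$, contrary to Claim~\ref{cl:strong}.

Therefore $b$ is late.
By Claim~\ref{cl:jump}, $w_1$ dominates none of $a_2,\ldots,a_p$, so $s\ge2$. Also, $w_2$ dominates none of $a_3,\ldots,a_p$.
By Claim~\ref{cl:fit}(a), neither $a_1\cdots a_{p-2}w_1w_2$ nor $a_1\cdots a_{p-1}w_2$ is a path, since it would fit at $y$.
As $p\ge4$, it follows that
\[
a_{p-2}\sim w_1\qquad\text{and}\qquad a_{p-1}\sim w_2.
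\]

We show that $w_2\to a_2$.
If $s=2$, then $w_3\in A\setminus R$, and so $w_3=a_2$.
If $s\ge3$, then $a_{p-2}\not\to w_2$, since otherwise $a_1\cdots a_{p-2}w_2w_3$ fits at $y$.
Hence $w_2\to a_{p-2}$, which forces $p-2=2$.

Thus $w_1w_2a_2\cdots a_{p-1}$ is a path with $p$ vertices.
Since $a_{p-2}\notin P$, its last vertex has no in-neighbor in $B$, and $a_{p-1}\not\sim w_1$.
By Claim~\ref{cl:fit}(d), it fits at $b$ or at $b^+$, contrary to Claim~\ref{cl:fit}(a).

Both cases are impossible. Hence $t=1$, which proves Theorem~\ref{thm:merge}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:regular}}\label{sec:main}

\begin{lemma}\label{lem:short}
If $D$ is a multipartite tournament with $\kappa(D)>\alpha(D)$, then every vertex $x$ lies on a $3$-cycle and on a $4$-cycle.
\end{lemma}

\begin{proof}
Let $U$ be the set of out-neighbors of $x$ that dominate an in-neighbor of $x$.
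The digraph $D-V_x$ is strong, and its vertex set is $N^+(x)\cup N^-(x)$.
So $U\ne\varnothing$, and $x$ lies on a $3$-cycle.

If $U$ contains an arc, then $x$ lies on a $4$-cycle.
Otherwise $|U|\le\alpha(D)$, and by \eqref{eq:ce} there is a path in $D-U$ from $N^+(x)\setminus U$ to $N^-(x)$.
The internal vertices of a shortest such path lie in $V_x\setminus\{x\}$, so there is at most one.
By the definition of $U$, there is exactly one. Adding $x$ gives a $4$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:short}, each vertex $x$ lies on cycles of lengths $3$ and $4$.
If $x$ lies on a cycle of length $m\le|V(D)|-2$, then by Theorems~\ref{thm:extend} and~\ref{thm:merge} it lies on a cycle of length $m+2$.
The result follows by induction.
\end{proof}

For the applications, we need two more known results.

\begin{lemma}[{\cite[Lemma 2.3]{Xia}}]\label{lem:cut}
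Let $A$ and $B$ be disjoint nonempty vertex sets of a multipartite tournament $D$, with $|A|=a$ and $|B|=b$.
Then at least $ab(a+b-\alpha(D))/(a+b)$ arcs have one end in $A$ and the other in $B$.
\end{lemma}

\begin{theorem}[\cite{Yeo1997}]\label{thm:ham}
Every regular multipartite tournament with at least two partite sets is Hamiltonian.
\end{theorem}

The bound in the next lemma is due to Yeo \cite{YeoThesis}. We give a proof because we need the case of equality.

\begin{lemma}\label{lem:conn}
Let $D$ be a multipartite tournament on $n$ vertices, and let $\alpha=\alpha(D)$ and $i=i_l(D)$.
Suppose that $n\ge4\alpha+2i$ and $\kappa(D)\le\alpha$.
Then $n=4\alpha+2i$, and $V(D)$ has a partition $A\cup R\cup B$ such that $|R|=\alpha$, $|A|=|B|$, $E(A,B)=\varnothing$, and $|E(B,A)|=(\alpha+i)|A|$.
Moreover, every vertex of $R$ is dominated by all of $A$ and dominates all of $B$.
\end{lemma}

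\begin{proof}
There is a partition $V(D)=A\cup R\cup B$ with $|R|\le\alpha$, $A,B\ne\varnothing$, and $E(A,B)=\varnothing$.
Let $a=|A|$, $b=|B|$, and $\mu=\min\{a,b\}$.
Summing $d^-(v)-d^+(v)$ over $A$, and $d^+(v)-d^-(v)$ over $B$, gives
\[
|E(B,A)|\le|E(A,R)|+ia\le(\alpha+i)a,\qquad |E(B,A)|\le|E(R,B)|+ib\le(\alpha+i)b.
\]
On the other hand, Lemma~\ref{lem:cut} gives
\[
|E(B,A)|\ge\frac{ab}{a+b}(n-|R|-\alpha)\ge\frac{\mu}{2}(n-2\alpha)\ge(\alpha+i)\mu.
\]
So equality holds throughout the last display, which forces $a=b$, $|R|=\alpha$, and $n=4\alpha+2i$.
Then equality also holds throughout the first display, and the lemma follows.
\end{proof}

Corollary~\ref{cor:irregular} follows at once from Lemma~\ref{lem:conn} and Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\alpha$ be the common cardinality of the partite sets.
By Theorem~\ref{thm:main}, we may assume that $\kappa(T)\le\alpha$.
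By Lemma~\ref{lem:conn}, $c=4$, and there is a partition $A\cup R\cup B$ as in that lemma, with $|A|=|B|=3\alpha/2$.
Each vertex of $R$ is adjacent to all of $A\cup B$, so $R$ is a partite set.
Let $V_1,V_2,V_3$ be the other partite sets. Counting nonadjacent pairs between $A$ and $B$ gives
\[
\sum_{h=1}^3|A\cap V_h|\,|B\cap V_h|=\frac{9\alpha^2}{4}-\frac{3\alpha^2}{2}=\frac{3\alpha^2}{4}.
\]
Each term is at most $\alpha^2/4$, so $|A\cap V_h|=|B\cap V_h|=\alpha/2$ for all $h$.
Thus each vertex of $A$ has exactly $\alpha$ in-neighbors and $\alpha$ out-neighbors outside $A$, and $T[A]$ is regular.
The same holds for $T[B]$.
By Theorem~\ref{thm:ham}, they have Hamiltonian cycles $C_A$ and $C_B$.
Fix a vertex $x$ and a length $\ell$.

\medskip
\noindent
{\bf Case One: $3\le\ell\le3\alpha+1$.}
Write $\ell-1=a+b$ with $1\le a,b\le3\alpha/2$.
If $x\notin A$, choose a subpath of $C_B$ with $b$ vertices, containing $x$ if $x\in B$.
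Follow it with a subpath of $C_A$ with $a$ vertices that starts at an out-neighbor of its last vertex.
Close the cycle through a vertex of $R$, which is $x$ if $x\in R$.
If $x\in A$, argue in the same way, choosing the subpath of $C_A$ first.

\medskip
\noindent
{\bf Case Two: $\ell=3\alpha+k$ with $2\le k\le\alpha$.}
Matching $B\cap V_1$ to $A\cap V_2$, and $B\cap V_2$ to $A\cap V_3$, gives $\alpha$ disjoint arcs from $B$ to $A$.
Choose $k$ of them. Cut $C_B$ after each of their tails, and cut $C_A$ before each of their heads.
The pieces and the chosen arcs form $k$ disjoint paths that cover $A\cup B$, each starting in $B$ and ending in $A$.
Join these paths into one cycle with $k$ vertices of $R$, including $x$ if $x\in R$.

\medskip
In both cases, $x$ lies on a cycle of length $\ell$.
\end{proof}

We finish by showing that Theorem~\ref{thm:main} and the coefficient $4$ in Corollary~\ref{cor:irregular} are best possible.
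The first example is well known. It is regular, so it also shows that Theorem~\ref{thm:regular} fails for $c=3$.

\begin{proposition}\label{prop:sharp}
Let $\alpha\ge2$.
\begin{enumerate}[(1)]
\item There is a multipartite tournament $D$ with $\kappa(D)=\alpha(D)=\alpha$ that is not pancyclic.
\item If $\alpha$ is even, then there is a multipartite tournament $D$ on $4\alpha$ vertices, with $\alpha(D)=\alpha$ and $i_l(D)=2$, that is not vertex-pancyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take three partite sets $V_1,V_2,V_3$ of cardinality $\alpha$, with all arcs from $V_1$ to $V_2$, from $V_2$ to $V_3$, and from $V_3$ to $V_1$.
The connectivity is $\alpha$, and every cycle has length divisible by three.

For (2), take two copies of this construction on sets $A$ and $B$, with partite sets $A_h$ and $B_h$ of cardinality $\alpha/2$.
Let the partite sets of $D$ be $A_h\cup B_h$ for $h\in\{1,2,3\}$, together with a set $R$ of cardinality $\alpha$. Fix $x\in R$.
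Orient all edges between $A$ and $B$ toward $A$.
Let $x$ dominate $A$ and be dominated by $B$, and let every other vertex of $R$ dominate $B$ and be dominated by $A$.
Then $|d^+(v)-d^-(v)|$ equals $2$ on $A\cup B$ and $0$ on $R$.
There is no arc from $N^+(x)=A$ to $N^-(x)=B$, so $x$ lies on no triangle.
\end{proof}

\end{document}
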